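# Kurokawa–Mizumoto congruences from theta series

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Takeda's theorem on congruences between vector-valued Klingen–Eisenstein series and Siegel eigenforms of degree two, including the prime-power case, under fewer hypotheses. The proof uses no pullback formula and computes no $L$-value. We construct $p$-integral preimages under the Siegel operator from theta series. The congruences then follow by linear algebra.

## 1. Results

Throughout, $k\ge 6$ and $\nu\ge2$ are even, and $w=k+\nu$. Let $M$ be the space of Siegel modular forms of weight $\det^k\otimes\mathrm{Sym}^\nu$ for $\mathrm{Sp}_4(\mathbb Z)$. The Fourier coefficients $a(A,F)$ of $F\in M$ are homogeneous polynomials of degree $\nu$ in $X,Y$.

The Siegel operator sends $F$ to $g(\tau)X^\nu$ with $g\in S_w=S_w(\mathrm{SL}_2(\mathbb Z))$, and we write $\Phi F=g$. Its kernel $S$ is the space of cusp forms. For a normalized eigenform $f\in S_w$, the Klingen–Eisenstein series $[f]\in M$ is an eigenform with $\Phi[f]=f$ [Ar]. Let $\mathcal H$ be the integral Hecke ring, classically normalized as in [Ta, §2], and let $\lambda_G(T)$ denote the eigenvalue of $T\in\mathcal H$ on $G$.

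Fix a prime of $\overline{\mathbb Q}$ above $p$ and an isomorphism $\mathbb C\cong\overline{\mathbb Q}_p$ inducing it. Let $v$ be the resulting valuation, $\mathcal O\subset\mathbb C$ its valuation ring, $\mathfrak m$ the maximal ideal, and $\mathbb F=\mathcal O/\mathfrak m=\overline{\mathbb F}_p$. The valuation of a polynomial is the least valuation of a coefficient. We write $M(\mathcal O)$, $S(\mathbb Z)$, and so on, for forms with coefficients in the indicated ring.

The statement needs two further definitions. Put
$$\mathbb L=\Gamma_{\mathbb C}(k-1)\,\Gamma_{\mathbb C}(2k+\nu-2)\,L(k-1,f,\mathrm{St})/(f,f).$$
For an eigenform $G\in S$ with coefficients in its Hecke field $\mathbb Q(G)$, let $V$ be the span of its Galois conjugates. Mizumoto's ideal $\mathfrak A(G)$ is the product of

- the exponent of $S(\mathbb Z)/(V(\mathbb Z)\oplus V^\perp(\mathbb Z))$,
- the exponent of $\mathcal O_{\mathbb Q(G)}/\mathbb Z[\lambda_G(T):T\in\mathcal H]$, and
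- the different of $\mathbb Q(G)$.

Fix an orthogonal basis $G_1,\dots,G_d$ of $S$ consisting of such eigenforms.

**Theorem 1.** *Let $f\in S_w$ be a normalized eigenform and let $p\ge\max\{2k,\,k+\nu-2\}$. Suppose that*

1. *$\alpha:=v(\mathbb L)>0$;*
2. *$v\big(\zeta(5-2k)\,\mathbb L\,a(A,[f])\big)\le0$ for some half-integral $A>0$.*

*Then:*

(a) *There is a cuspidal eigenform $G$ with $\lambda_G(T)\equiv\lambda_{[f]}(T)\pmod{\mathfrak m}$ for all $T\in\mathcal H$.*

(b) *If $p$ is coprime to every $\mathfrak A(G_i)$, then $G$ can be chosen with $v(\lambda_G(T)-\lambda_{[f]}(T))\ge\alpha$ for all $T\in\mathcal H$.*

This contains Takeda's main theorem [Ta, Theorem 5.9], where $v$ is written $\mathrm{ord}_p$ and $\zeta(5-2k)\mathbb L$ is written $\mathcal C_{4,k}(f)$. He assumes equality in (2), and each of his alternative conditions (3) and (3)′ implies our bound on $p$. His first assertion gives an eigenform in $M$ not proportional to $[f]$, whereas ours is always cuspidal. His second assertion, the congruence modulo $\mathfrak p^\alpha$, is (b). We do not need his condition (4), the degree-one part of his condition (5), or his condition on $\gamma_1$.

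We deduce Theorem 1 from the following statement.

**Theorem 2.** *If $p\ge k+\nu-1$, then $\Phi:M(\mathcal O)\to S_w(\mathcal O)$ is surjective.*

### Previous work

Examples of these congruences are due to Kurokawa [Ku], Mizumoto [Mi], Satoh [Sa] and Dummigan [Du]. Katsurada and Mizumoto [KM] proved a general criterion for $\nu=0$.

Takeda's proof, which follows [KM] and [ACIKY], is the only proof of his theorem that I know. It needs Ibukiyama's differential operators, the pullback formula with exact constants, the integrality of the Siegel–Eisenstein series of degree four, the algebraicity of standard $L$-values in degree two, and Mizumoto's integrality lemma.

For $\nu=0$ and the first power of the prime, Berger, Brown and Klosin [BBK] give a short argument from a result of Yamauchi [Ya], which rests on the geometry of Siegel varieties modulo $p$. Ghitza and Mullane [GM] derive surjectivity of $\Phi$ modulo $p$ in scalar weight from cohomological vanishing. The vanishing theorems of Lan and Suh [LS] also cover certain vector bundles and may imply cases of Theorem 2. None of these results is used here.

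### What is new

The new ingredient is a direct proof of Theorem 2. Besides the foundations of modular forms, it uses only the theta transformation formula, classical facts on supersingular elliptic curves, and polynomial interpolation. It replaces all five inputs to Takeda's proof listed above.

Some ideas are borrowed. Lemma 3 is a level-two version of the relation between quaternary theta series and forms of weight $p+1$ modulo $p$ [Oh, Me, Em]. We prove it with a generating function in the style of [AKN]. That $U_p$ is the Cartier operator, and is congruent to a trace from level $p$, is classical [Se].

## 2. Theorem 2 implies Theorem 1

We use the standard facts that $M(\mathbb Z)$ and $S(\mathbb Z)$ are $\mathcal H$-stable lattices spanning $M$ and $S$, and that $\mathcal H$ acts on $S$ by commuting self-adjoint operators (see [Tay] and [ACIKY, §§2–3]). Thus $M(\mathcal O)=M(\mathbb Z)\otimes\mathcal O$ and $S(\mathcal O)=S(\mathbb Z)\otimes\mathcal O$ are $\mathcal H$-stable, and all eigenvalues lie in $\mathcal O$. Write $\lambda=\lambda_{[f]}$ and $\lambda_i=\lambda_{G_i}$.

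Since $p\ge2k$, the number $\zeta(5-2k)$ is $p$-integral by von Staudt–Clausen. So (1) and (2) give
$$v(a(A,[f]))\le-\alpha<0.\tag{2.1}$$
Since $p$ is odd, $p\ge w-1$. Theorem 2 gives $F\in M(\mathcal O)$ with $\Phi F=f$. Then $F-[f]$ is cuspidal, so
$$F=[f]+\sum_i c_iG_i,\qquad c_i\in\mathbb C.$$

**(a)** Suppose that for each $i$ there is $T_i\in\mathcal H$ with $\lambda(T_i)-\lambda_i(T_i)\in\mathcal O^\times$. The operator $\prod_i(T_i-\lambda_i(T_i))$ preserves $M(\mathcal O)$ and sends $F$ to a unit multiple of $[f]$. This contradicts (2.1).

**(b)** We first check that, for $G=G_i$, the orthogonal projection $S\to\mathbb CG$ preserves $S(\mathcal O)$. The projection $S\to V$ does so because the first factor of $\mathfrak A(G)$ is prime to $p$.

The other two factors are also prime to $p$, so $\mathbb Z_{(p)}[\lambda_G(T):T\in\mathcal H]$ is étale over $\mathbb Z_{(p)}$. Its distinct embeddings in $\mathcal O$ therefore remain distinct modulo $\mathfrak m$. For each conjugate $G'\ne G$, choose $T$ with $\lambda_G(T)-\lambda_{G'}(T)$ a unit. The product of the operators
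$$\frac{T-\lambda_{G'}(T)}{\lambda_G(T)-\lambda_{G'}(T)}$$
preserves $S(\mathcal O)$ and restricts to the orthogonal projection $V\to\mathbb CG$. This proves the claim.

By (2.1), some $i$ satisfies $v(a(A,c_iG_i))\le-\alpha$. For any $T\in\mathcal H$, the form $(T-\lambda(T))F$ lies in $S(\mathcal O)$. Hence so does its projection $(\lambda_i(T)-\lambda(T))\,c_iG_i$. Taking the coefficient at $A$ gives $v(\lambda_i(T)-\lambda(T))\ge\alpha$. ∎

## 3. Elliptic cusp forms modulo $p$

It remains to prove Theorem 2. In this section we express elliptic cusp forms modulo $p$ through quaternary theta series. In §4 we lift these expressions to degree two.

Write
$$k=2r,\qquad \nu=2n,\qquad w=2m,\qquad p=2e+1.$$
Then $m=r+n$, and the hypotheses give
$$r\ge3,\qquad p\ge2m-1,\qquad n\le e-2.\tag{3.1}$$
Put $q=\exp(\pi i\tau)$, $D=q\,d/dq$, and $U(\sum a_Nq^N)=\sum a_{pN}q^N$. We recall two sets of classical facts.

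**Level two.** With Jacobi's series $\theta_2=\sum_{j\in\mathbb Z} q^{(j+1/2)^2}$ and $\theta_4=\sum_{j\in\mathbb Z}(-1)^jq^{j^2}$, put
$$\omega=\theta_4^4,\qquad t=\frac{\theta_2^4}{16\,\theta_4^4}\in q+q^2\mathbb Z[[q]],\qquad u=t(1+16t).$$
Then $Dt=\omega u$. The function $t$ is a coordinate on $X(2)$, with values $0,\infty,-1/16$ at the cusps $\infty,0,1$.

The forms $\omega^mt^j=q^j+\cdots$, for $0\le j\le m$, are a basis of $M_w(\Gamma(2))$. So the forms with coefficients in $\mathcal O$ are the homogeneous polynomials of degree $m$ over $\mathcal O$ in $\theta_2^4,\theta_4^4$. This module is stable under $\mathrm{SL}_2(\mathbb Z)$, because $\mathbb Z\theta_2^4+\mathbb Z\theta_4^4$ is. The cusp forms are
$$\omega^{m-1}f_0(t)\,Dt,\qquad \deg f_0\le m-3.\tag{3.2}$$

**Supersingular curves** (Deuring, Igusa; see [KaM, Ch. 12] and [Vo, Ch. 42]). Over $\mathbb C$ or $\mathbb F$, the values $t=s$ with $u(s)\neq0$ classify elliptic curves $E_s$ with a basis of $E_s[2]$. These objects have automorphism group $\pm1$.

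Over $\mathbb F$, exactly $e$ values of $s$ are supersingular. Let $H(t)=\prod(1-t/s)$, the product being over these values. The Hasse invariant has simple zeros and $q$-expansion $1$, so
$$\omega^eH(t)=1\quad\text{in }\mathbb F[[q]].\tag{3.3}$$
A supersingular curve has exactly one subgroup scheme of each order $p^a$.

For supersingular $s,s'$, call $L=\mathrm{Hom}(E_{s'},E_s)$ with its degree form a *supersingular lattice*. It is positive definite of rank four and contains $pL^\vee$, where $L^\vee$ is the dual lattice. As quadratic spaces,
$$L/2L\cong(M_2(\mathbb F_2),\det),\qquad L/pL^\vee\cong(\mathbb F_{p^2},\mathrm{Norm}).\tag{3.4}$$
The first isomorphism is given by the action on $2$-torsion.

By a *quaternary series* we mean $\sum_{x\in L}\psi(x)q^{\deg x}\in\mathbb F[[q]]$, where $L$ is a supersingular lattice and $\psi:L/2L\to\mathbb F$ is any function.

**Lemma 3.** *For $0\le j<e$, the series $h_j=t^jDt/H(t)$ is an $\mathbb F$-linear combination of quaternary series.*

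*Proof.* For $N\ge1$, let $\mathcal M_N$ be the set of integer matrices of determinant $N$ congruent to $\left(\begin{smallmatrix}*&0\\0&1\end{smallmatrix}\right)$ modulo $2$. Put
$$J_N(\tau)=\sum_{\gamma\in\Gamma(2)\backslash\mathcal M_N}\frac1{t(\gamma\tau)}.$$
This is a modular function for $\Gamma(2)$, holomorphic on the upper half-plane. By the congruence condition, the cusp $\gamma0$ is equivalent to $0$, and a cusp $\gamma c$ is equivalent to $\infty$ only if $c$ is. So $J_N$ is a polynomial in $1/t$ without constant term.

The terms with a pole at $\infty$ come from $\left(\begin{smallmatrix}a&2b\\0&d\end{smallmatrix}\right)$ with $ad=N$, $d>0$ odd, and $b$ taken modulo $d$. Their polar parts $\exp(-\pi i(a\tau+2b)/d)$ cancel unless $d=1$. Hence $J_N=q^{-N}+O(1)$.

For $j\ge1$, the coefficient of $t^{-j}$ in $J_N$ is $\operatorname{Res}_{t=0}J_Nt^{j-1}dt$. Computing this residue in the coordinate $q$ gives the coefficient of $q^N$ in $t^{j-1}Dt$. Therefore
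$$\sum_{N\ge1}J_N|_{t=s}\;q^N=\frac{Dt}{s-t}.\tag{3.5}$$

Now $E_{t(\tau)}=\mathbb C/(\mathbb Z\tau+\mathbb Z)$, with basis $(\tau/2,1/2)$. So $J_N|_{t=s}$ is the sum of $1/s'$ over the isomorphism classes of isogenies $E_{s'}\to E_s$ of degree $N$ acting on $2$-torsion by $\left(\begin{smallmatrix}*&0\\0&1\end{smallmatrix}\right)$.

Take $s\in\mathcal O$ lifting a supersingular value, and let $p^a\,\|\,N$. Reduction modulo $\mathfrak m$ maps these classes onto the corresponding classes over $\mathbb F$, with fibres of size $1+p+\dots+p^a$. Indeed, an isogeny into $E_s$ is classified by the kernel of its dual. Torsion prime to $p$ reduces isomorphically, while the $1+p+\dots+p^a$ subgroups of order $p^a$ all have the same reduction.

The fibre size is $1$ modulo $p$, and each class consists of two isogenies $\pm x$. So, for supersingular $s\in\mathbb F$, (3.5) becomes
$$\frac{Dt}{s-t}=\sum_{H(s')=0}\frac1{2s'}\sum_{\substack{x\in\mathrm{Hom}(E_{s'},E_s)\\ x\equiv\left(\begin{smallmatrix}*&0\\0&1\end{smallmatrix}\right)\bmod 2}}q^{\deg x}.$$
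The lemma follows by expanding $t^j/H(t)$ in partial fractions. ∎

**Lemma 4.** *Modulo $p$, every $f\in S_w(\mathbb Z)$ is an $\mathbb F$-linear combination of series*
$$U\big((D^n\vartheta_1)\,\vartheta_2\cdots\vartheta_r\big),$$
*where the $\vartheta_i$ are quaternary series.*

*Proof.* For $0\le a,b\le e-1-n$ we have
$$\sum_{j=0}^n(-1)^{n-j}\binom nj(D^nh_{a+j})\,h_{b+n-j}=n!\,(Dt)^nh_ah_b.$$
To see this, apply $D^n$ in the variable $q$ to $(t(q)-t(q'))^nh_a(q)h_b(q')$ and set $q'=q$.

Multiply this identity by $r-2$ further factors $h_j$. Since $n<p$, Lemma 3 shows that the span of the products $(D^n\vartheta_1)\vartheta_2\cdots\vartheta_r$ contains
$$\frac{R(t)(Dt)^m}{H(t)^r}\qquad\text{for all }R\in\mathbb F[t]\text{ with }\deg R\le B:=r(e-1)-2n.\tag{3.6}$$
It suffices to show that $f$ is the image under $U$ of such a series.

We have $UD=0$ on $\mathbb F[[q]]$, and $U(g^ph)=g\,U(h)$ for $g\in\mathbb F_p[[q]]$. Also $U(t^{p-1}Dt)=Dt$ in $\mathbb F[[q]]$, as one sees by applying $D/p$ to $t(q)^p-t(q^p)\in p\mathbb Z[[q]]$. Write the reduction of $f$ as in (3.2), with $f_0\in\mathbb F_p[t]$. For every $\eta\in\mathbb F[t]$, these rules give
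$$f=U\Big(\omega^{p(m-1)}\big(f_0^{\,p}t^{p-1}-\eta'\big)Dt\Big).\tag{3.7}$$

We choose $\eta$ so that $f_0^{\,p}t^{p-1}-\eta'$ is divisible by
$$K=u^{m-1}H^{2m-2-r},\qquad \deg K=(m-1)(p+1)-re.$$
The polynomial $K$ has $e+2$ distinct roots, and by (3.1) each root $s$ has multiplicity $\mu\le p-1$. We can therefore integrate the first $\mu$ Taylor terms of $f_0^{\,p}t^{p-1}$ at $s$, and prescribe the result as $\eta$ modulo $(t-s)^{\mu+1}$. The Chinese remainder theorem gives such an $\eta$ with $\deg\eta\le\deg K+e+1$.

Write $f_0^{\,p}t^{p-1}-\eta'=KR$. Since $\deg f_0\le m-3$,
$$\deg R\le\max\{e,\;re-m-p\}\le B.$$
The last inequality holds because $B=re-m-n$, and $B\ge3(e-1)-2(e-2)>e$ by (3.1).

Finally, (3.3) gives $\omega^p=\omega/H^2=Dt/(uH^2)$. So (3.7) reads $f=U(R\,(Dt)^m/H^r)$, as required. ∎

## 4. Lifting to degree two

Let $\Lambda=L_1\oplus\dots\oplus L_r$ be an orthogonal sum of supersingular lattices. It has rank $2k$. Let $Q=Q_1+\dots+Q_r$ be the sum of the degree forms, and put $(x,y)=Q(x+y)-Q(x)-Q(y)$.

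### 4.1. A harmonic polynomial

The Laplacian of $Q$, normalized by $\Delta Q=k$, satisfies
$$\Delta(Q^jQ_1^{n-j})=j(w-1-j)\,Q^{j-1}Q_1^{n-j}+(n-j)(n-j+1)\,Q^jQ_1^{n-j-1}.$$
Hence
$$P=\sum_{j=0}^n\beta_jQ^jQ_1^{n-j},\qquad \beta_0=1,\quad \beta_j=-\frac{(n-j+1)(n-j+2)}{j(w-1-j)}\,\beta_{j-1},$$
is harmonic of degree $\nu$. Since $p>w-2$, all $\beta_j$ lie in $\mathbb Z_{(p)}$. In particular,
$$P(x)\equiv Q_1(x)^n\pmod p\qquad\text{if }x\in\Lambda,\ p\mid Q(x).\tag{4.1}$$

### 4.2. The transformation formula

Put $\Lambda_2=\Lambda/2\Lambda$ and $\Lambda_p=\Lambda/p\Lambda^\vee$. By (3.4), we may identify $\Lambda_2$ with $\mathbb F_2^k\times\mathbb F_2^k$ so that $Q(a,b)=a\cdot b$. The space $\Lambda_p$ is a sum of $r$ copies of $(\mathbb F_{p^2},\mathrm{Norm})$.

Let $\chi(a)=(-1)^a\exp(\pi ia/p)$, a nontrivial character of $\mathbb F_p$. The Gauss sum of the norm form is $1-(p+1)=-p$. Thus
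$$\sum_{x\in\Lambda_p}\chi(aQ(x))=\kappa:=(-p)^r\quad(a\in\mathbb F_p^\times),\qquad \kappa^2=|\Lambda_p|.\tag{4.2}$$
For functions $\psi$ on $\Lambda_2$ and $\varphi$ on $\Lambda_p$, define
$$\hat\psi(x)=2^{-k}\sum_{x'\in\Lambda_2}\psi(x')(-1)^{(x,x')},\qquad \hat\varphi(x)=\kappa^{-1}\sum_{x'\in\Lambda_p}\varphi(x')\chi(-(x,x')).$$

Consider the series
$$\theta(\psi,\varphi)=\sum_{x\in\Lambda}\psi(x)\varphi(x)P(x)\,q^{Q(x)/p}.$$
For functions $\psi,\varphi$ of two variables, consider also its analogue at $\left(\begin{smallmatrix}\tau&z\\z&\tau'\end{smallmatrix}\right)$:
$$\Theta(\psi,\varphi)=\sum_{x,y\in\Lambda}\psi(x,y)\varphi(x,y)P(Xx+Yy)\exp\Big(\frac{\pi i}p\big(Q(x)\tau+(x,y)z+Q(y)\tau'\big)\Big).$$

The classical theta transformation formula, that is, Poisson summation (see [Fr]), says the following.

> The inversion $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ sends $\theta(\psi,\varphi)$ to $\theta(\hat\psi,\hat\varphi)$ in weight $w$. In degree two it sends $\Theta(\psi,\varphi)$ to $\Theta(\hat\psi,\hat\varphi)$ in weight $\det^k\otimes\mathrm{Sym}^\nu$, the transforms being taken in both variables.

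To check the normalization, note that the dual of $\Lambda$ for the form $Q/2p$ is $2p\Lambda^\vee$, and $\Lambda/2p\Lambda^\vee=\Lambda_2\times\Lambda_p$. The usual factor $i^{-k}=(-1)^r$ is included in $\kappa^{-1}$. The polynomial $P(Xx+Yy)$ is pluriharmonic in $(x,y)$ because $P$ is harmonic.

### 4.3. Forms of level one

**Lemma 5.** *Let $I\subset\Lambda_p$ be a subspace on which $Q$ vanishes. Then*
$$\varphi_I=\mathbf 1_{I^\perp\cap\{Q=0\}}+\frac{\kappa}{p|I|}\,\mathbf 1_I$$
*satisfies $\hat\varphi_I=\varphi_I$.*

*Proof.* We have
$$p\,\varphi_I=\sum_{a\in\mathbb F_p^\times}\mathbf 1_{I^\perp}\chi(aQ)+\mathbf 1_{I^\perp}+\frac\kappa{|I|}\mathbf 1_I.$$
The transform interchanges the last two terms, because $\kappa^2=|\Lambda_p|$.

The term indexed by $a$ is invariant under translation by $I$, so its transform is supported on $I^\perp$. There, completing the square shows that the transform equals
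$$\chi(-Q/a)\,\kappa^{-1}\sum_{x\in I^\perp}\chi(aQ(x)).$$
The last sum is $\kappa$, since cosets of $I$ outside $I^\perp$ contribute zero to (4.2). So the transform permutes these terms by $a\mapsto-1/a$. ∎

Put $c=1+\kappa/p^2$. Since $r\ge3$, we have $c\equiv1\pmod p$. Define $\varphi^*(x,y)$ on $\Lambda_p^2$ to be zero unless $Q$ vanishes on the span of $x$ and $y$. In that case let it be
$$1,\qquad c,\qquad c\,(1+\kappa/p)$$
according as the span has dimension $2$, $1$ or $0$.

As a function of $x$, this is $c\varphi_0$ if $y=0$, it is $\varphi_{\mathbb F_py}$ if $y\ne0$ and $Q(y)=0$, and it is zero otherwise. By Lemma 5 and symmetry, $\varphi^*$ is fixed by the transform in each variable.

For a subspace $W\subset\mathbb F_2^k$, let $\psi_W$ be the indicator function of $W\times W^\perp\subset\Lambda_2$. This subspace is its own orthogonal complement, so $\hat\psi_W=\psi_W$. Moreover $Q$ vanishes on it.

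It follows that $\Theta_W=\Theta(\psi_W\otimes\psi_W,\varphi^*)$ is invariant under the inversion. It is also invariant under integral translations, since $Q(x)$, $(x,y)$ and $Q(y)$ are divisible by $2p$ in every nonzero term. These elements generate $\mathrm{Sp}_4(\mathbb Z)$, and the Fourier coefficients of $\Theta_W$ lie in $\mathbb Z_{(p)}[X,Y]$.

Write $\theta_\psi=\theta(\psi,\varphi_0)$. The Siegel operator keeps the terms with $y=0$, so
$$\Theta_W\in M(\mathcal O),\qquad \Phi\Theta_W=c\,\theta_{\psi_W}.\tag{4.3}$$

**Lemma 6.** *For every $\psi:\Lambda_2\to\mathcal O$, the series $\theta_\psi$ belongs to $M_w(\Gamma(2))$, and its average over $\mathrm{SL}_2(\mathbb Z)/\Gamma(2)$ belongs to $\Phi(M(\mathcal O))$.*

*Proof.* For $a,b\in\mathbb F_2^k$ put
$$\varepsilon_{a,b}(a',b')=\delta_{a,a'}(-1)^{b\cdot b'}.$$
These functions form an $\mathcal O$-basis of the functions $\Lambda_2\to\mathcal O$. They satisfy
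$$\hat\varepsilon_{a,b}=\varepsilon_{b,a},\qquad(-1)^Q\varepsilon_{a,b}=\varepsilon_{a,a+b}.$$
The inversion replaces $\psi$ by $\hat\psi$ in $\theta_\psi$, and $\tau\mapsto\tau+1$ replaces it by $(-1)^Q\psi$. So the series $\theta_{(a,b)}=\theta_{\varepsilon_{a,b}}$ satisfy
$$\theta_{(a,b)}|_w\gamma=\theta_{(a,b)\gamma}\qquad(\gamma\in\mathrm{SL}_2(\mathbb Z)).$$
This proves the first assertion.

The group $\mathrm{SL}_2(\mathbb F_2)=\mathrm{GL}_2(\mathbb F_2)$ has order $6\in\mathcal O^\times$, and two pairs $(a,b)$ lie in the same orbit exactly when they have the same span. So the average is an $\mathcal O$-linear combination of the sums $\sum_{\mathrm{span}(a,b)=W}\theta_{(a,b)}$. By induction on $\dim W$, these are integral combinations of the sums
$$\sum_{a,b\in W}\theta_{(a,b)}=|W|\,\theta_{\psi_W}.$$
Now apply (4.3), recalling that $c$ is a unit. ∎

### 4.4. Proof of Theorem 2

Let $\vartheta_1,\dots,\vartheta_r$ be quaternary series, attached to pairs $(L_i,\psi_i)$. Take $\Lambda=\bigoplus L_i$, and lift $\psi_1\otimes\dots\otimes\psi_r$ to a function $\psi:\Lambda_2\to\mathcal O$. Since $\varphi_0\equiv\mathbf 1_{\{Q=0\}}\pmod p$, (4.1) gives
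$$\theta_\psi\equiv\sum_{x\in\Lambda,\ p\mid Q(x)}\psi(x)Q_1(x)^nq^{Q(x)/p}\equiv U\big((D^n\vartheta_1)\vartheta_2\cdots\vartheta_r\big)\pmod{\mathfrak m}.$$

By Lemma 4, every $f\in S_w(\mathbb Z)$ is therefore congruent modulo $\mathfrak m$ to a sum of series $\theta_\psi$, for various $\Lambda$. Average this congruence over $\mathrm{SL}_2(\mathbb Z)/\Gamma(2)$. Averaging fixes $f$, and it preserves congruences because the $\mathcal O$-integral forms on $\Gamma(2)$ are stable under $\mathrm{SL}_2(\mathbb Z)$. Lemma 6 then gives
$$S_w(\mathcal O)=\Phi(M(\mathcal O))+\mathfrak m\,S_w(\mathcal O).$$
The module $S_w(\mathcal O)=S_w(\mathbb Z)\otimes\mathcal O$ is finitely generated over the local ring $\mathcal O$. Nakayama's lemma proves Theorem 2, and with it Theorem 1. ∎
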